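\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ass}{\operatorname{Ass}}
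\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Rigidity of log morphisms]{Rigidity of log morphisms beyond semistability and admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Moriwaki's rigidity theorem, an admissible morphism of semistable schemes has at most one extension to a log morphism. We prove this for a flat and log flat source and an arbitrary fine target. For a proper integral family with reduced fibers, and a class of targets containing the semistable ones, we replace admissibility by a necessary and sufficient condition. If the family is vertical with connected fibers, one admissible point per fiber suffices. This last statement fails for general log smooth targets.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In their proof of Kato's conjecture on dominant rational maps, Iwanari and Moriwaki \cite{IM} showed that an admissible log morphism of semistable varieties is determined by its underlying morphism of schemes. Moriwaki (\cite[Theorem~A]{Mo1}, \cite{Mo2}) extended this to families. In his rigidity theorem, $X$ and $Y$ are semistable schemes over a locally noetherian scheme $S$, with fine log structures that are log smooth and integral over $(S,M_S)$. It states that an $S$-morphism $\phi:X\to Y$ underlies at most one log morphism over $(S,M_S)$, provided that no irreducible component of a geometric fiber of $X$ is sent into $\Supp(M_Y/M_S)$. In this paper we ask which of these assumptions are needed.

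Let $f:(X,M_X)\to(S,M_S)$ and $g:(Y,M_Y)\to(S,M_S)$ be morphisms of fine log schemes, and let $\phi:X\to Y$ be a morphism of schemes over $S$. An \emph{extension} of $\phi$ is a log morphism $(\phi,h)$ over $(S,M_S)$. We set
\[
M^{\gp}_{Y/S}=\Coker\bigl(g^{-1}\Mb_S^{\gp}\to\Mb_Y^{\gp}\bigr)
\quad\text{and}\quad
\FF_\phi=\phi^{-1}M^{\gp}_{Y/S}.
\]
We say that $\phi$ is \emph{admissible at} $x\in X$ if the stalk of $\FF_\phi$ at $x$ is zero. This holds whenever $\phi(x)\notin\Supp(M_Y/M_S)$. The ratio of two extensions is a homomorphism
\[
h'/h:\FF_\phi\longrightarrow M_X^{\gp},
\]
which is trivial if and only if $h=h'$. On the source we impose the following condition.
\begin{itemize}
\item[(H)] $f$ is log flat, and its underlying morphism is flat and locally of finite presentation.
\end{itemize}
Every log smooth and integral morphism satisfies (H); see \cite[\S IV.4.1 and Theorem~IV.4.3.5]{Og}. The first result removes semistability, together with all conditions on the target.

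\begin{Main}[Rigidity for an arbitrary target]\label{thm:A}
Assume \textup{(H)}.
\begin{enumerate}
\item If $\phi$ is admissible at the associated points of every fiber of $f$, then $\phi$ has at most one extension.
\item If $S$ is locally noetherian and $f$ is integral, it suffices to require this for the fibers over a locally finite subset $\Ass^{\log}(S)$ of $S$, which depends only on $(S,M_S)$.
\end{enumerate}
\end{Main}

The associated points of a fiber are its generic points if the fiber is reduced. The same is true if $f$ is a log smooth and integral morphism of fs log schemes, whose fibers are Cohen--Macaulay \cite[II.4.1]{Ts}. In general the embedded points cannot be ignored (Example~\ref{ex:A}).

The main problem is then to remove admissibility. For a geometric point $x$ of $X$, put $P=\Mb_{X,x}$ and $Q=\Mb_{S,f(x)}$, and let $\langle Q\rangle$ be the face of $P$ generated by the image of $Q$. Recall that $f$ is \emph{vertical} at $x$ if $\langle Q\rangle=P$. We say that two extensions have \emph{the same horizontal contact orders} if they induce the same map $\Mb_{Y,\phi(x)}\to P/\langle Q\rangle$ for every $x$. This is no condition when $f$ is vertical. For a log curve it concerns only the marked points.

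In \S2 we introduce the \emph{metrizable} targets. They include the semistable targets of Moriwaki's theorem, all targets with locally free or simplicial log structures, toric varieties, and their products and log modifications. For a geometric fiber $X_{\bar s}$, let $\Lambda_{\bar s}(\phi)$ be the colimit of the stalks of $\FF_\phi$ on $X_{\bar s}$ along the generization maps. If $X_{\bar s}$ is connected, this is the largest constant quotient of $\FF_\phi|_{X_{\bar s}}$.

\begin{Main}[Rigidity without admissibility]\label{thm:B}
Let $S$ be locally noetherian and let $Y$ be metrizable over $S$. Suppose that $f$ satisfies \textup{(H)}, is integral and of finite type, and has geometrically reduced fibers. Suppose also that $f$ is proper or, more generally, that $\phi$ is admissible at the generic point of every non-proper irreducible component of a geometric fiber. Let $h$ be an extension of $\phi$.
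\begin{enumerate}
\item If $h'$ is an extension with the same horizontal contact orders as $h$, then $h'/h$ takes its values in $f^{-1}M_S^{\gp}$.
\item The following are equivalent.
\begin{enumerate}
\item $\Lambda_{\bar s}(\phi)=0$ for every geometric fiber $X_{\bar s}$.
\item After every locally noetherian base change $S'\to S$, the pullback of $h$ is the only extension with its horizontal contact orders.
\end{enumerate}
\end{enumerate}
\end{Main}

The group $\Lambda_{\bar s}(\phi)$ can vanish although $\phi$ is nowhere admissible. This happens when a connected curve is mapped onto two of the boundary lines of the toric surface $\mathbb P^2$. It certainly vanishes if $\phi$ is admissible at one point of a connected fiber, and this leads to the following statement.

\begin{MainCor}\label{cor:C}
Let $S$ be locally noetherian, $Y$ metrizable over $S$, and $f$ log smooth, integral and of finite type. Assume that the fibers of $f$ are geometrically reduced, or that $M_X$ and $M_S$ are saturated. Suppose that, for each $s\in\Ass^{\log}(S)$, the morphism $\phi$ is admissible
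\begin{enumerate}
\item at one point of each connected component of $X_{\bar s}$, and
\item at the generic point of each irreducible component of $X_{\bar s}$ which is not proper or contains a non-vertical point.
\end{enumerate}
Then $\phi$ has at most one extension.
\end{MainCor}

Condition (2) is empty for a proper vertical family. Thus, even for semistable $X$ and $Y$, one point in each of a locally finite set of connected fibers replaces all components of all fibers. In view of Theorem~\ref{thm:A}, one would like to have Theorem~\ref{thm:B} and Corollary~\ref{cor:C} for every target, or at least for every log smooth one. This is false.

\begin{Main}\label{thm:D}
Let $S$ be the standard log point over an algebraically closed field. There are a connected projective nodal curve $X$ of genus two and a reduced quasi-projective threefold $Y$, both fs, log smooth, integral and vertical over $S$, and a morphism $\phi:X\to Y$ which is admissible at the generic point of one component of $X$ and has two distinct extensions.
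\end{Main}

We do not know whether $Y$ can be chosen projective, and we do not claim that metrizability is necessary for a given target.

Theorem~\ref{thm:A} follows from a grading argument on a chart. An infinitesimal analogue for saturated log smooth morphisms is \cite[Proposition~10.1]{Fe}. Theorem~\ref{thm:B} rests on a maximum principle on the tropicalization of a fiber. For curves, the underlying idea is familiar: sections of $M_X^{\gp}$ give balanced piecewise linear functions \cite{GS}, and bounded balanced functions are constant. The sections of $M_X^{\gp}$ on a proper vertical log curve are known to come from the base; see \cite{RW}, \cite{MW} and \cite[Lemma~3.8]{MP}. Here the source has any dimension and the coefficient sheaf $\FF_\phi$ is not constant. To pass from a fiber to the family we use infinitesimal thickenings and Krull's theorem, as Moriwaki does.

Wise \cite{Wi} proves a uniqueness theorem of a different kind for arbitrary targets. He fixes the whole type, including the contact orders at the nodes, and lets the log structure of the base vary. The group $\Lambda_{\bar s}(\phi)$ is an instance of his functor $\pi_!$, and the twisting by characters used in \S4 also occurs in his work.

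In \S1 we prove Theorem~\ref{thm:A}. Metrizable targets are treated in \S2 and the maximum principle in \S3. In \S4 we deduce Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. Finally, \S5 gives the proof of Theorem~\ref{thm:D} and examples concerning the other hypotheses.

\subsection*{Conventions and terminology}

\subsubsection*{1}
Log structures are fine and defined on the \'etale site \cite{Ka1}. We write $\alpha:M_X\to\OO_X$ for the structure map and $\Mb_X=M_X/\OO_X^\times$. The monoid $M_X$ is written multiplicatively, while $\Mb_X$ and charts are written additively. Base changes are strict unless we say otherwise. Geometric fibers are taken over algebraically closed fields.

\subsubsection*{2}
Stalks are taken in the \'etale topology, so $\OO_{X,x}$ is a strict henselization. A \emph{generization} of a geometric point $x$ is a geometric point $y$ with an $X$-morphism $\Spec\OO_{X,y}\to\Spec\OO_{X,x}$. It induces a map from the stalk at $x$ to the stalk at $y$. In particular $\Mb_{X,y}=\Mb_{X,x}/F$, where $F$ is the face of elements that become invertible at $y$.

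\subsubsection*{3}
The morphism $f$ is \emph{log flat} if, fppf locally on $X$ and $S$, it has a chart given by an inclusion $Q\subseteq P$ of fine monoids such that $X\to S\times_{\Spec\ZZ[Q]}\Spec\ZZ[P]$ is flat.

\subsubsection*{4}
If $f$ is integral, then $f^{-1}\Mb_S^{\gp}\to\Mb_X^{\gp}$ is injective. If $f$ is also flat, it follows that $f^{-1}M_S^{\gp}$ is a subsheaf of $M_X^{\gp}$.

\section{Rigidity for an arbitrary target}

\subsection{Algebraic preliminaries}\label{sub:graded}

Let $Q\subseteq P$ be fine monoids, $A$ a ring and $\beta:Q\to(A,\times)$ a homomorphism. Put $B=A\otimes_{\ZZ[Q]}\ZZ[P]$, and let $e(p)\in B$ be the monomial of $p\in P$. Let $H\subseteq Q^{\gp}$ be the subgroup generated by the $q\in Q$ with $\beta(q)\neq0$. The relations $e(q)=\beta(q)$ are homogeneous for $P^{\gp}/H$, so $B$ is graded by this group.

We use two remarks about a homomorphism from $B$ to a local ring $R$. A homogeneous ideal which generates $R$ contains a homogeneous element that is a unit in $R$. The degree of such an element is the class of some $a\in P$ with $e(a)\in R^\times$, because the element is an $A$-linear combination of monomials of that degree.

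\begin{Lemma}\label{lem:graded}
Let $Z$ be a locally noetherian scheme, flat over $B$, with the log structure given by $P$. Let $m\in\Gamma(Z,M_Z^{\gp})$ have trivial germ at every associated point. Then at every point $z$ the class of $m$ in $\Mb^{\gp}_{Z,z}$ lies in the image of $H$.
\end{Lemma}

\begin{proof}
Put $R=\OO_{Z,z}$, and choose $u\in R^\times$ such that $um$ is the image of some $p\in P^{\gp}$. The germ of $m$ is trivial at the associated primes $\mathfrak q_1,\dots,\mathfrak q_r$ of $R$. So for each $i$ we can write $p=a_i'-a_i$, where $a_i,a_i'\in P$ and $e(a_i)\notin\mathfrak q_i$. Consider the vectors
\[
v=(e(a_1),\dots,e(a_r)),\qquad v'=(e(a_1'),\dots,e(a_r'))
\]
in $B^r$. We have $v'=uv$ in $R^r$, since this holds at every associated prime. The annihilator of $v$ in $R$ is zero, since no associated prime contains all entries of $v$.

Grade $B^r$ so that $v$ has degree $0$. Then $v'$ has degree $p$, and the ideal $J=\{b\in B\mid bv'\in Bv\}$ is homogeneous. By flatness, the injection $B/J\to B^r/Bv$ defined by $v'$ remains injective over $R$, where it is the zero map. Hence $JR=R$. Thus $bv'=b'v$ for homogeneous $b,b'\in B$, with $b$ a unit in $R$ and $\deg b'=\deg b+p$. In $R^r$ we get $(b'-ub)v=0$, so $b'=ub$ is a unit in $R$ as well. Therefore $p\equiv a'-a\pmod H$ for some $a,a'\in P$ whose monomials are units in $R$.
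\end{proof}

\subsection{Log associated points}

The \emph{support} of a section of $M_S^{\gp}$ is the closed set of points where its germ is nontrivial.

\begin{Definition}
Let $(S,M_S)$ be locally noetherian. We denote by $\Ass^{\log}(S)$ the set of images in $S$ of the generic points of the supports of sections of $M_S^{\gp}$ over \'etale $S$-schemes.
\end{Definition}

A local section of $M_S^{\gp}$ which is trivial at all points above $\Ass^{\log}(S)$ is thus trivial. Let $r(s)$ be the rank of $\Mb^{\gp}_{S,s}$. The level sets of $r$ form a locally finite partition of $S$ into locally closed subsets, which we call the \emph{strata}.

\begin{Lemma}\label{lem:ass}
The set $\Ass^{\log}(S)$ contains $\Ass(S)$, and each of its other points is a generic point of a stratum. In particular, it is locally finite.
\end{Lemma}

\begin{proof}
At a generic point of $S$ we may use any unit different from $1$. At an embedded point we use $1+\epsilon$, where the annihilator of $\epsilon$ is the maximal ideal. This gives the inclusion.

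Now let $s$ be a generic point of the support of a section $m$; the question is \'etale local. If $m$ is a unit near $s$, then $s$ is a generic point of the support of the function $m-1$, hence an associated point. Otherwise the class of $m$ in $\Mb^{\gp}_{S,s}$ is nonzero and dies at every proper generization. The generization maps of $\Mb_S$ within a stratum are bijective, because a nonzero face of a fine sharp monoid has positive rank. So $s$ is generic in its stratum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We apply the next proposition, over \'etale $X$-schemes, to the images under $h'/h$ of the local sections of $\FF_\phi$. Together with Lemma~\ref{lem:ass}, it proves Theorem~\ref{thm:A}.

\begin{Proposition}\label{prop:identity}
Assume \textup{(H)} and let $m\in\Gamma(X,M_X^{\gp})$. Then $m=1$ in each of the following cases.
\begin{enumerate}
\item The germ of $m$ is trivial at each point of $\Ass(X_s)$, for all $s\in S$.
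\item $S$ is locally noetherian, $f$ is integral, and the germ of $m$ is trivial at each point of $\Ass(X_s)$, for all $s\in\Ass^{\log}(S)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A flat morphism of locally noetherian schemes sends associated points to associated points, and a strict morphism does not change the stalks of $\Mb$. So we may pass to fppf covers in order to apply Lemma~\ref{lem:graded}.

(1) Apply Lemma~\ref{lem:graded} to a fiber, so that $A$ is a field. Then $H$ maps to units, and the class of $m$ in $\Mb_X^{\gp}$ vanishes along the fiber. Hence $m\in\Gamma(X,\OO_X^\times)$. The open set on which $m=1$ is schematically dense in each fiber. As $f$ is flat and locally of finite presentation, it is schematically dense in $X$ \cite[IV, 11.10.10]{EGA}. Thus $m=1$.

(2) By flatness, $\Ass(X)$ is the union of the $\Ass(X_s)$ with $s\in\Ass(S)$ \cite[IV, 3.3.1]{EGA}. So $m$ is trivial at the associated points of $X$. Fix a geometric point $x$ with image $s$, and put $A=\OO_{S,s}$ and $R=\OO_{X,x}$. By Lemma~\ref{lem:graded}, $m=u^{-1}q$ with $u\in R^\times$ and $q\in M^{\gp}_{S,s}$.

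Let $\mathfrak t$ be a prime of $A$ above $\Ass^{\log}(S)$. The fiber of $\Spec R$ over $\mathfrak t$ is nonempty, and $m$ is trivial at its generic points. Since $f$ is integral, the class of $q$ in $\Mb_S^{\gp}$ vanishes at $\mathfrak t$. In particular, for each associated prime $\mathfrak t_i$ of $A$ we can write $q=a_i'/a_i$ with $a_i,a_i'\in M_{S,s}$ and $\alpha(a_i)\notin\mathfrak t_i$.

Put $v=(\alpha(a_i))_i$ and $v'=(\alpha(a_i'))_i$. As before, $v'=uv$ over $R$. By faithful flatness, $v'=wv$ for some $w\in A$. The annihilator of $v$ is zero in $A$, hence in $R$. So $u=w\in A^\times$, and $m$ belongs to $M^{\gp}_{S,s}$. As an element of this group it is trivial at every $\mathfrak t$ above $\Ass^{\log}(S)$, by Convention~4. Hence $m=1$.
\end{proof}

\section{Metrizable targets}

We say that an abelian sheaf $\FF$ on a scheme is \emph{of characteristic type} if its stalks are finitely generated and its generization maps are surjective. The sheaves $M^{\gp}_{Y/S}$ and $\FF_\phi$ are of this kind. Put $V_x=\Hom(\FF_x,\RR)$. A generization $y$ of $x$ gives an injection $V_y\to V_x$.

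\begin{Definition}
A \emph{metric} on $\FF$ is a family of Euclidean norms on the spaces $V_x$ for which all these injections are isometric. We say that $Y$ is \emph{metrizable over} $S$ if $M^{\gp}_{Y/S}$ has a metric on every quasi-compact open subset of every geometric fiber.
\end{Definition}

Metrics pass to inverse images and finite direct sums. If $\FF'\to\FF$ has torsion cokernel, then a metric on $\FF'$ induces one on $\FF$. Hence metrizability is preserved by base change and by fiber products over $S$. It also passes from $Y$ to any $Y'\to Y$ of finite type with $M^{\gp}_{Y'/Y}$ torsion, for instance to a log modification.

\begin{Proposition}\label{prop:metric}
In each of the following cases $Y$ is metrizable over $S$.
\begin{enumerate}
\item $M^{\gp}_{Y/S}\otimes\QQ$ is generated by global sections on each geometric fiber.
\item All the cones $\Hom(\Mb_{Y,y},\RR_{\geq0})$ are simplicial.
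\item $Y$ is a semistable scheme over $S$, and $g$ is log smooth and integral.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $S$ is the spectrum of an algebraically closed field and that $Y$ is quasi-compact.

(1) By constructibility there is a map $\ZZ^n\to M^{\gp}_{Y/S}$ with torsion cokernel.

(2) Declare the primitive integral generators of the rays of each cone to be orthonormal. A generization corresponds to the inclusion of a face, with the induced lattice. So we get a metric on $\Mb_Y^{\gp}$, hence on its quotient $M^{\gp}_{Y/S}$.

(3) Put $Q=\Mb_S$ and $P=\Mb_{Y,y}$. We use the local structure theorem of Iwanari and Moriwaki, as stated in \cite[Theorem~2.4.1 and \S2.2]{Mo1}. The irreducible elements of $P$ outside $Q$ generate $P$ over $Q$, and they give one of the following presentations of $P^{\gp}$ over $Q^{\gp}$:
\begin{enumerate}
\item[I.] generators $u_1,\dots,u_a$ and no relation;
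\item[II.] generators $u_1,\dots,u_a$ and the relation $2u_1=2u_2$;
\item[III.] generators $x_1,\dots,x_l,u_1,\dots,u_a$ with $l\geq2$, and one relation
\[
x_1+\dots+x_l=q_0+\textstyle\sum_j b_ju_j\qquad(q_0\in Q\setminus\{0\},\ b_j\in\NN).
\]
\end{enumerate}
In case III the relation determines which generators are the $x_i$. So, for fixed $\epsilon>0$, the quadratic form
\[
\|w\|^2=\sum_jw(u_j)^2-\epsilon\sum_{i\neq i'}w(x_i)w(x_{i'})
\]
on $\Hom(P^{\gp}/Q^{\gp},\RR)$ depends only on $Q\to P$. The second sum is empty in cases I and II. In case III the form equals
\[
\sum_jw(u_j)^2-\epsilon\Bigl(\sum_jb_jw(u_j)\Bigr)^2+\epsilon\sum_iw(x_i)^2,
\]
which is positive definite if $\epsilon\sum_jb_j^2<1$. Only finitely many isomorphism classes of $Q\to P$ occur on $Y$, so one $\epsilon$ works everywhere.

A generization divides $P$ by a face meeting $Q$ only in $0$, and this erases some generators from the presentation. In case II it erases both or neither of $u_1,u_2$. In case III at least one $x_i$ survives. If two or more survive, we are again in case III, with the same labels. If only one survives, it becomes redundant and we are in case I, while the second sum vanishes on the corresponding subspace. Thus the forms are compatible with generization.
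\end{proof}

\section{The maximum principle}

In this section $k$ is an algebraically closed field with a log structure $M_k$. We fix a splitting $M_k=k^\times\times Q$, which exists because $k^\times$ is divisible. Let $(X,M_X)$ be log flat and integral over $(\Spec k,M_k)$, with $X$ reduced and of finite type. All points are geometric points, and $\eta$ always denotes one above a generic point of $X$. We put $P_x=\Mb_{X,x}$, so that $Q\subseteq P_x$.

\subsection{Local structure}

\begin{Lemma}\label{lem:local}
\begin{enumerate}
\item Let $I$ be an ideal of $P_x$ containing $Q\setminus\{0\}$, and let $p\in P_x\setminus I$. Then $\alpha(p)\notin\alpha(I)\OO_{X,x}$, where $\alpha$ is applied to arbitrary lifts.
\item Every face $F$ of $P_x$ with $F\cap Q=\{0\}$ is the face of some generization of $x$.
\item $P_\eta=Q$.
\item The subgroup $\langle Q\rangle^{\gp}/Q^{\gp}$ of $P_x^{\gp}/Q^{\gp}$ is torsion free.
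\item An element of $\OO_{X,x}$ which lies in $k$ at every generic generization of $x$ lies in $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Passing to a fiber of an fppf cover, we may assume that $\OO_{X,x}$ is flat over $B=\kappa\otimes_{\ZZ[Q']}\ZZ[P']$, where $\kappa$ is a field and $Q'\subseteq P'$ is a chart. After localizing the chart, the group $H$ of \S\ref{sub:graded} is the group of units of $Q'$. Let $I'\subseteq P'$ be the inverse image of $I$, and let $p'\in P'$ lift $p$. Since $I'$ contains $Q'\setminus H$ and $H$ acts freely on $P'$, the ring $B/e(I')B$ has a monomial basis indexed by $(P'\setminus I')/H$.

Suppose that $\alpha(p)\in\alpha(I)\OO_{X,x}$. By flatness, the homogeneous ideal $(e(I')B:e(p'))$ generates $\OO_{X,x}$. Each graded piece of $B$ is spanned by at most one monomial. So this ideal contains some $e(a)$ which is a unit at $x$. Then $a+p'\in I'$, which means that $p\in I$.

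(2) By (1), the multiplicative set given by $F$ does not meet the ideal generated by $\alpha(P_x\setminus F)$. Take a prime which contains this ideal and avoids that set.

(3) Put $I_x=(Q\setminus\{0\})+P_x$. As $P_x$ is fine and sharp, every element of $P_x$ has the form $q+p$ with $q\in Q$ and $p\notin I_x$. By (1), $\alpha(p)\neq0$. If $x=\eta$, then $\OO_{X,\eta}$ is a field, so $p=0$.

(4) For $b\in\langle Q\rangle$ there is $b'\in P_x$ with $b+b'\in Q$. So every class in $\langle Q\rangle^{\gp}/Q^{\gp}$ is represented by some $p\in P_x$, which we may take outside $I_x$. Then $\alpha(p)\neq0$. As $X$ is reduced, $p$ maps to $0$ in $P_\eta$ for some generization $\eta$. If $np\in Q^{\gp}$ with $n>0$, then $np=0$ by (3), and $p=0$ by sharpness.

(5) The constants in question all equal the image of the element in the residue field, and $\OO_{X,x}$ is reduced.
\end{proof}

Fix a homomorphism $\rho:Q\to\RR_{\geq0}$ with $\rho^{-1}(0)=\{0\}$, and set
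\[
\Pi_x=\{w\in\Hom(P_x,\RR_{\geq0})\mid w|_Q=\rho\}.
\]
This is a polyhedron containing no line. Its recession cone consists of the homomorphisms $P_x\to\RR_{\geq0}$ that vanish on $Q$, and hence on $\langle Q\rangle$. For a generization $y$ of $x$, the polyhedron $\Pi_y$ is a face of $\Pi_x$. By Lemma~\ref{lem:local}(3), $\Pi_\eta$ consists of one point, which we call $w_\eta$.

\begin{Lemma}\label{lem:poly}
\begin{enumerate}
\item The dimension of $\Pi_x$ is the rank of $P_x^{\gp}/Q^{\gp}$.
\item Every nonempty face of $\Pi_x$ is $\Pi_y$ for some generization $y$. In particular, the vertices of $\Pi_x$ are the points $w_\eta$ given by the generic generizations of $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $F$ be the face of a generic generization $\eta$. Then $P_x^{\gp}=Q^{\gp}\oplus F^{\gp}$. Choose $\nu:P_x^{\gp}\to\ZZ$ which is zero on $Q$ and positive on $F\setminus\{0\}$. For small $\epsilon>0$, the homomorphism $w_\eta+\epsilon\nu$ is positive on $P_x\setminus\{0\}$. So it is an interior point of $\Pi_x$ in the affine space of all extensions of $\rho$ to $P_x^{\gp}$.

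(2) Take $w$ in the relative interior of the face, and apply Lemma~\ref{lem:local}(2) to $F=w^{-1}(0)$.
\end{proof}

Next we consider valuations. The field $K=\OO_{X,\eta}$ is separably closed, and $M^{\gp}_{X,\eta}=K^\times\times Q^{\gp}$. If $\eta$ is a generization of $x$, we say that a valuation $v:K^\times\to\Gamma$ is \emph{centered at} $x$ if its ring dominates the image of $\OO_{X,x}$. Such a valuation always exists. The composite
\[
M^{\gp}_{X,x}\longrightarrow K^\times\times Q^{\gp}\longrightarrow K^\times\overset{v}{\longrightarrow}\Gamma
\]
then induces a homomorphism $\nu_v:P_x^{\gp}/Q^{\gp}\to\Gamma$. It is positive on every nonzero $p\in P_x$ with $w_\eta(p)=0$, because there $\nu_v(p)=v(\alpha(p))$.

If the irreducible component of $\eta$ is proper, then every valuation of $K$ trivial on $k$ is centered at some $x$. Indeed, the spectrum of its ring maps to $X$, and this ring is strictly henselian because $K$ is separably closed.

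\subsection{Homomorphisms into $M_X^{\gp}$}

For a homomorphism $\delta$ with values in $M_X^{\gp}$, we write $\bar\delta$ for its composite with $M_X^{\gp}\to\Mb_X^{\gp}$.

\begin{Theorem}\label{thm:max}
Let $\FF$ be a sheaf of characteristic type on $X$, and let $\delta:\FF\to M_X^{\gp}$ be a homomorphism. Assume that
\begin{enumerate}
\item[(i)] $\FF$ has a metric;
\item[(ii)] $\FF_\eta=0$ if the irreducible component of $\eta$ is not proper;
\item[(iii)] $\bar\delta_x(\FF_x)\subseteq\langle Q\rangle^{\gp}$ for every $x$.
\end{enumerate}
Then $\delta$ takes its values in the constant subsheaf $M_k^{\gp}$.
\end{Theorem}

\begin{proof}
We may assume that $X$ is connected. On $\Pi_x$ consider the convex function
\[
E(w)=\|w\circ\bar\delta_x\|^2 .
\]
By (i), these functions are compatible with the inclusions $\Pi_y\subseteq\Pi_x$. In particular $E(w_\eta)$ depends only on the irreducible component of $\eta$. Let $\mu$ be the largest of these finitely many values. By (iii), $E$ is invariant under the recession cone of $\Pi_x$. Since $\Pi_x$ is the sum of this cone and the convex hull of its vertices, $E\leq\mu$ on every $\Pi_x$.

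\begin{Claim}\label{cl:1}
If $E(w_\eta)=\mu$, then $\delta_\eta$ takes its values in $M_k^{\gp}$.
\end{Claim}

By (ii), we may assume that the component of $\eta$ is proper. Write $\delta_\eta=(\gamma,\bar\delta_\eta)$ with $\gamma:\FF_\eta\to K^\times$, and put $d=\rho\circ\bar\delta_\eta\in V_\eta$. Let $Z$ be the normalization of the component in a finite extension of its function field which lies in $K$ and contains $\gamma(\FF_\eta)$. For a prime divisor $D$ of $Z$, put $s_D=\ord_D\circ\gamma\in V_\eta$.

Extend $\ord_D$ to a valuation $v:K^\times\to\QQ$. It is centered at some $x$. For small $\epsilon>0$ we have $w_\eta+\epsilon\nu_v\in\Pi_x$, as we see on a finite set of generators of $P_x$. The element $(w_\eta+\epsilon\nu_v)\circ\bar\delta_x$ of $V_x$ is the image of $d+\epsilon s_D\in V_\eta$. Therefore $\|d+\epsilon s_D\|^2\leq\mu=\|d\|^2$, that is,
\begin{equation}\label{eq:ineq}
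\langle d,s_D\rangle\leq-\frac{\epsilon}{2}\|s_D\|^2\leq0 .
\end{equation}

Let $n_1,\dots,n_r$ generate $\FF_\eta$. There are real numbers $c_i$ with $\langle d,s\rangle=\sum_ic_is(n_i)$ for all $s\in V_\eta$. Hence
\[
\sum_ic_i\operatorname{div}\gamma(n_i)=\sum_D\langle d,s_D\rangle D\leq0 .
\]
The vectors $(c_i)$ for which the left side is $\leq0$ form a rational polyhedral cone. For an integral vector in this cone, the left side is a principal divisor without positive part on the normal proper variety $Z$, so it is zero. Thus it is zero on the whole cone. Now \eqref{eq:ineq} gives $s_D=0$ for all $D$, and so $\gamma$ takes its values in $k^\times$. This proves the claim.

\begin{Claim}\label{cl:2}
If $E(w_0)=\mu$ for a vertex $w_0$ of $\Pi_x$, then $w\mapsto w\circ\bar\delta_x$ is constant on $\Pi_x$.
\end{Claim}

The map is affine, and the edges at $w_0$, bounded or not, span the affine hull of $\Pi_x$. So it is enough to consider one such edge. By Lemma~\ref{lem:poly}, it is $\Pi_y$ for a generization $y$ such that $P_y^{\gp}/Q^{\gp}$ has rank one. Moreover $w_0=w_\eta$ for a generization $\eta$ of $y$.

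Choose a valuation $v$ of $\OO_{X,\eta}$ centered at $y$. Since $P_y\to P_\eta$ is not bijective, some nonzero element of $P_y$ becomes invertible at $\eta$. So $\nu_v\neq0$, and the kernel of $\nu_v$ is the torsion subgroup of $P_y^{\gp}/Q^{\gp}$. By Claim~\ref{cl:1}, $\nu_v\circ\bar\delta_y=0$. Hence the image of $\bar\delta_y$ is torsion modulo $Q^{\gp}$, and $w\circ\bar\delta_y$ does not depend on $w\in\Pi_y$. This proves the claim.

\medskip
By Claim~\ref{cl:2}, a component which meets a component with value $\mu$ also has value $\mu$. As $X$ is connected, all components have value $\mu$. So the two claims apply at all points.

By Claim~\ref{cl:2} and Lemma~\ref{lem:poly}(1), the image of $\bar\delta_x$ is torsion modulo $Q^{\gp}$. By (iii) and Lemma~\ref{lem:local}(4), it lies in $Q^{\gp}$. For $n\in\FF_x$ we can therefore write $\delta_x(n)=uq$ with $u\in\OO_{X,x}^\times$ and $q\in M_k^{\gp}$. Finally, Claim~\ref{cl:1} and Lemma~\ref{lem:local}(5) give $u\in k^\times$.
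\end{proof}

We also need an additive version, which requires no metric.

\begin{Lemma}\label{lem:add}
If $\FF$ is of characteristic type and satisfies \textup{(ii)}, then every homomorphism $\theta:\FF\to\OO_X/k$ is zero.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:local}(5), it suffices to show that $\theta_\eta=0$ when the component of $\eta$ is proper. Let $a\in K=\OO_{X,\eta}$ represent $\theta_\eta(n)$. Any valuation of $K$ trivial on $k$ is centered at some $x$, and $n$ lifts to $\FF_x$. So $a$ lies in its valuation ring. Thus $a$ is integral over $k$, and $a\in k$.
\end{proof}

\section{Rigidity without admissibility}

First we extend Theorem~\ref{thm:max} to families.

\begin{Theorem}\label{thm:family}
Let $S$ be locally noetherian. Suppose that $f$ satisfies \textup{(H)}, is integral and of finite type, and has geometrically reduced fibers. Let $\FF$ be a sheaf of characteristic type on $X$, and let $\delta:\FF\to M_X^{\gp}$ be a homomorphism. Let $\bar s=\Spec k$, where $k$ is an algebraic closure of the residue field at $s\in S$. If \textup{(i)--(iii)} of Theorem~\textup{\ref{thm:max}} hold on $X_{\bar s}$, then
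\[
\delta_x(\FF_x)\subseteq M^{\gp}_{S,\bar s}\subseteq M^{\gp}_{X,x}
\]
for every geometric point $x$ of $X_{\bar s}$.
\end{Theorem}

\begin{proof}
We may assume that $S=\Spec A$, where $(A,\mm)=\OO_{S,\bar s}$. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a flat noetherian local $A$-algebra $A'$ with maximal ideal $\mm'=\mm A'$ and residue field $k$. Put $S_j=\Spec A'/\mm'^{j+1}$ and $X_j=X\times_SS_j$. On the \'etale site of $X_0=X_{\bar s}$, let $\mathcal G_j$ be the quotient of $M^{\gp}_{X_j}$ by the constant subsheaf $M^{\gp}_{S_j}$. Then $\delta$ induces homomorphisms $\theta_j:\FF|_{X_0}\to\mathcal G_j$.

By Theorem~\ref{thm:max}, $\theta_0$ is trivial. For $j\geq1$ the kernel of $M^{\gp}_{X_j}\to M^{\gp}_{X_{j-1}}$ is $1+\mm'^j\OO_{X_j}$, and similarly on $S_j$. By the snake lemma and flatness,
\[
\operatorname{Ker}(\mathcal G_j\to\mathcal G_{j-1})\simeq(\OO_{X_0}/k)\otimes_k\mm'^j/\mm'^{j+1}.
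\]
By Lemma~\ref{lem:add} and induction, all $\theta_j$ are trivial.

Let $n\in\FF_x$. Since $\theta_0$ is trivial, on an \'etale neighborhood $U$ of $x$ we have $\delta(n)=uq$ with $u\in\Gamma(U,\OO_U^\times)$ and $q\in M^{\gp}_{S,\bar s}$. We may assume that the closed fiber of $U$ is connected. It is geometrically reduced over a separably closed field, so it has a smooth rational point. As $U$ is flat over the henselian ring $A$, there is a section $\sigma:S\to U$. Put $c=\sigma^*u\in A^\times$.

Since $\theta_j$ is trivial, $u$ is constant on the connected scheme $U\times_SS_j$. Evaluating along $\sigma$, we see that it equals $c$ there. By faithful flatness, $u-c\in\mm^{j+1}\OO_{X,x}$ for all $j$. Krull's theorem gives $u=c$ in $\OO_{X,x}$.
\end{proof}

Next we record the properties of $\Lambda=\Lambda_{\bar s}(\phi)$.

\begin{Lemma}\label{lem:lambda}
Suppose that $f$ is of finite type.
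\begin{enumerate}
\item For an abelian group $G$, the homomorphisms from $\FF_\phi|_{X_{\bar s}}$ to the constant sheaf $G$ correspond to the homomorphisms $\Lambda\to G$.
\item $\Lambda$ is generated by the images of any set of stalks containing one from each connected component of $X_{\bar s}$. In particular, it is finitely generated.
\item $\Lambda$ does not change when the algebraically closed field is enlarged.
\end{enumerate}
The same holds for any sheaf of characteristic type in place of $\FF_\phi$.
\end{Lemma}

\begin{proof}
A function on a locally noetherian scheme which is invariant under generization is locally constant. This gives (1). As the generization maps are surjective, the image of the stalk at $x$ in $\Lambda$ is such a function of $x$. This gives (2). For (3), let $\pi$ be the projection from the fiber over the larger field. Connected schemes stay connected after this base change, so $\pi_*G=G$. Now use (1) and adjunction.
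\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:B}}]
(1) Apply Theorem~\ref{thm:family} to $\delta=h'/h$ and to every $s$. The metric is pulled back from a quasi-compact open subset of $Y_{\bar s}$ containing the image of $X_{\bar s}$. Condition (iii) says exactly that the horizontal contact orders agree.

(2) The hypotheses of the theorem and condition (a) are stable under base change. If (a) holds, every homomorphism $\FF_\phi\to f^{-1}M_S^{\gp}$ is trivial on all stalks, by Lemma~\ref{lem:lambda}(1). So (b) follows from (1).

Conversely, suppose that $\Lambda_{\bar s}(\phi)\neq0$, where $\bar s=\Spec k$. Put $S'=\Spec k[\epsilon]/(\epsilon^2)$, mapping to $S$ through $\bar s$. The group of units of $k[\epsilon]/(\epsilon^2)$ is $k^\times\times k$, which has elements of every prime order. So there is a nontrivial homomorphism $\chi$ from $\Lambda_{\bar s}(\phi)$ to this group. On $X_{S'}$ define
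\[
h'(n)=\chi(n)h(n)
\]
for the local sections $n$ of the inverse image of $M_Y$. Near a point where $\chi(n)\neq1$, the class of $n$ in $\FF_\phi$ is nowhere zero. There the function $\alpha(h(n))$ vanishes at every point. It comes from the reduced scheme $X_{\bar s}$, so it is zero. Thus $\alpha\circ h'=\alpha\circ h$. Hence $h'$ is a second extension over $S'$, with the same map on characteristic monoids.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:C}}]
Let $\delta=h'/h$ and $s\in\Ass^{\log}(S)$. By Proposition~\ref{prop:identity}(2), it is enough to prove that $\delta_x$ is trivial for all points $x$ of $X_{\bar s}$.

First suppose that the fibers are geometrically reduced. Conditions (i) and (ii) hold on $X_{\bar s}$, and (iii) is empty at a vertical point. If $x$ is not vertical, then $\FF_\phi$ vanishes at the generic points of all components through $x$. Proposition~\ref{prop:identity}(1), applied to a neighborhood of $x$ in $X_{\bar s}$, gives $\bar\delta_x=0$. So Theorem~\ref{thm:family} applies. Along $X_{\bar s}$, the map $\delta$ is therefore a homomorphism to the constant sheaf $M^{\gp}_{S,\bar s}$, and it is trivial by Lemma~\ref{lem:lambda}. This argument works for any sheaf of characteristic type which has a metric on $X_{\bar s}$ and vanishes at the points in (1) and (2).

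Next suppose that $M_X$ and $M_S$ are saturated. We may replace $S$ by $\Spec\OO_{S,\bar s}$, with the chart $Q=\Mb_{S,\bar s}$. Put $S'=S\times_{\Spec\ZZ[Q]}\Spec\ZZ[\frac1nQ]$, with the log structure given by $\frac1nQ$. It has a single point $s'$ over $s$. Let $X'$ be the fiber product of $X$ and $S'$ in the category of fs log schemes. By Tsuji's theorems \cite[II.3.4 and II.4.2]{Ts}, for a suitable $n$ the log smooth morphism $X'\to S'$ is saturated, and hence integral with geometrically reduced fibers.

The projection $\pi:X'\to X$ is locally a base change of $\Spec\ZZ[P']\to\Spec\ZZ[P]$, for a Kummer homomorphism $P\to P'$ of fs monoids. So it is finite and surjective, and it is universally open \cite[Proposition~2.5]{Ka2}. Moreover $M_X^{\gp}\to\pi_*M_{X'}^{\gp}$ is injective, since $\pi$ is injective on characteristic monoids and $\ZZ[P]$ is a direct summand of $\ZZ[P']$.

It follows that $\pi$ maps each connected or irreducible component of $X'_{\bar s'}$ onto a component of $X_{\bar s}$ of the same kind. It sends non-proper components to non-proper ones, and non-vertical points to non-vertical ones. Hence the first case applies to $\pi^{-1}\FF_\phi\to M^{\gp}_{X'}$. By the injectivity above, $\delta$ is trivial along $X_{\bar s}$.
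\end{proof}

\section{Counterexamples}

Let $k$ be an algebraically closed field. Unless we say otherwise, $S$ is the standard log point over $k$, and $t$ is the generator of its log structure.

\subsection{Proof of Theorem~\ref{thm:D}}

The idea is to use a torus with hyperbolic monodromy, which preserves no metric. Put
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad d=\begin{pmatrix}2\\0\end{pmatrix},
\qquad\text{so that}\quad A^2=3A-1 .
\]

\subsubsection*{The curve}
Take four projective lines: $C_+$ and $C_-$ with coordinate $z$, $C_0$ with coordinate $y$, and $C_1$ with coordinate $x$. Glue them as in the following table, which also fixes a parameter on each branch of each node.
\[
\begin{array}{l|l}
\text{node}&\text{parameters}\\ \hline
0\in C_\pm\ \text{ with }\ \infty\in C_\pm & z,\quad 1/z\\
1\in C_+\ \text{ with }\ 0\in C_0 & 1-z,\quad y\\
1\in C_-\ \text{ with }\ \infty\in C_0 & 1-z,\quad 1/y\\
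1\in C_0\ \text{ with }\ 0\in C_1 & 1-y,\quad x
\end{array}
\]
We obtain a connected nodal curve $X$ of genus two. Away from the nodes, its log structure is pulled back from $S$. At a node it has the chart $\NN^2$ given by the two parameters, each extended by zero to the other branch, and their product in $M_X$ is $t$. Then $X$ is fs, log smooth, integral and vertical over $S$.

Let $L$ be the locally constant \'etale sheaf on $X$ obtained from the constant sheaf $\ZZ^2$ on the normalization as follows. At the self-node of $C_\pm$, identify $\lambda$ on the branch at $\infty$ with $A\lambda$ on the branch at $0$. At the other nodes use the identity. We write $m^\lambda$ for the section $\lambda\otimes m$ of $L\otimes M_X^{\gp}$.

\begin{Lemma}\label{lem:section}
There is a section $\delta\in\Gamma(X,L\otimes M_X^{\gp})$ which is given away from the nodes by
\[
\delta|_{C_\pm}=\bigl(t^d\,z^{Ad-d}\,(1-z)^{-d}\bigr)^{\pm1},\qquad
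\delta|_{C_0}=y^d,\qquad \delta|_{C_1}=1 .
\]
\end{Lemma}

\begin{proof}
Units on the two branches of a node glue if both take the value $1$ there. So it suffices to check that, up to such units, the two expressions are the same monomial in the chart.

At the self-node of $C_+$ put $w=1/z$, so that $zw=t$ in the chart. On the branch at $0$ we have the monomial $t^dz^{Ad-d}$. On the branch at $\infty$ we have $t^dw^{2d-Ad}(w-1)^{-d}$, and the last factor takes the value $1$ because $d\in2\ZZ^2$. Applying $A$, we get
\[
t^{Ad}w^{2Ad-A^2d}=t^{Ad}w^{d-Ad}=t^dz^{Ad-d},
\]
as required. For the self-node of $C_-$ take inverses.

At $C_+\cap C_0$ the two monomials are $(t/(1-z))^d$ and $y^d$. At $C_-\cap C_0$ they are $(t/(1-z))^{-d}$ and $(1/y)^{-d}$. In both cases they agree by the choice of parameters. At $C_0\cap C_1$ both are $1$.
\end{proof}

\subsubsection*{The target}
Attach the polytope $\{0\}$ to $C_1$, and the square $[-3,3]^2$ to each of the other three components. A local section $m$ of $M_X^{\gp}$ has an order in $t$ on each branch. At a node, the two orders identify $\Mb_X$ with $\NN^2$. Let $\mathcal P\subseteq M_X^{\gp}\oplus L^\vee$ be the sheaf of pairs $(m,\chi)$ such that, on each branch,
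\[
\ord_t(m)+\chi(\lambda)\geq0\quad\text{for all $\lambda$ in the polytope of that branch.}
\]
To a fine log scheme $T$ over $X$, assign the set of $\gamma\in\Gamma(T,L\otimes M_T^{\gp})$ such that $m\cdot\chi(\gamma)\in M_T$ for all local sections $(m,\chi)$ of $\mathcal P$.

Near a node whose branches have polytopes $\Delta_1$ and $\Delta_2$, put $\psi_i(\chi)=-\min\chi(\Delta_i)$. There $\mathcal P$ is generated by $\OO_X^\times$ and the fs monoid
\[
P=\{(a_1,a_2,\chi)\in\ZZ^2\oplus\ZZ^2\mid a_1\geq\psi_1(\chi),\ a_2\geq\psi_2(\chi)\}.
\]
Indeed, inverting one generator of $\NN^2$ removes one of the inequalities. So our functor is \'etale locally represented by $X\times_{\Spec\ZZ[\NN^2]}\Spec\ZZ[P]$. At a smooth point the same holds with one inequality. By descent of affine morphisms, the functor is represented by an fs log scheme $Y$, affine and of finite type over $X$. In particular, $Y$ is quasi-projective.

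We have $P^{\gp}/\ZZ^2\simeq\ZZ^2$, and $P$ is a free $\NN^2$-set on the elements $(\psi_1(\chi),\psi_2(\chi),\chi)$. So $Y\to X$ is log smooth, integral and flat, of relative dimension two. This basis is stable under positive multiples, so the fibers are reduced, and hence so is $Y$. Every element of $P$ is a summand of a multiple of $t=(1,1,0)$, so $Y$ is vertical over $S$.

\subsubsection*{The two extensions}
Consider $\gamma=1$ and $\gamma=\delta$. On each component the order of $\gamma$ in $t$ is $0$ or $\pm d$, and it lies in the polytope of the component. So $m\cdot\chi(\gamma)$ has nonnegative orders for $(m,\chi)\in\mathcal P$, and belongs to $M_X$. We thus obtain two distinct log sections $X\to Y$.

They coincide at the generic point of $C_1$. On the other components, $0$ and $\pm d$ are interior points of the square. There $\alpha(m\cdot\chi(\gamma))$ is $0$ for $\chi\neq0$ and $\alpha(m)$ for $\chi=0$, for both choices of $\gamma$. So the underlying morphisms agree at all generic points. As $X$ is reduced and $Y$ is separated, they are the same morphism $\phi$.

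Finally, over the generic point of $C_1$ the chart of $Y$ is $\NN\oplus\ZZ^2$. So $Y$ is strict over $S$ there, and $\phi$ is admissible at that point. \qed

\subsection{The other hypotheses}

Let $\mathbb A^1_S$ carry the log structure generated by $M_S$ and the coordinate. A morphism $\phi:X\to\mathbb A^1_S$ is a function on $X$, and an extension is a section of $M_X$ above that function.

\begin{Example}\label{ex:A}
In each of the following cases $Y=\mathbb A^1_S$, and $\phi$ is admissible at the generic point of the only fiber but has two extensions.
\begin{enumerate}
\item (Embedded points.) Let $P$ consist of all monomials in $x,y$ other than $y$. Let $X=\Spec k[P]/(x)$, with $t\mapsto x$. Then $f$ is log smooth and integral. The function $xy$ is nonzero, has square zero, and kills $y^2$. So $y^2$ and $(1+xy)y^2$ are two extensions of $\phi=y^2$.
\item (Flatness.) Let $S=\Spec k[\epsilon]/(\epsilon^2)$ and $X=\Spec k[\epsilon,y]/(\epsilon^2,\epsilon y)$. Take as chart the inclusion of the monoid generated by $\epsilon$ and $\epsilon y$ in the free monoid on $\epsilon$ and $y$. Then $f$ is log \'etale with a smooth fiber, and $y$ and $(1+\epsilon)y$ are two extensions of $\phi=y$.
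\item (Log flatness.) Let $S=\Spec k$ with the trivial log structure, and let $X=\Spec k[y]$ with the chart $\NN^2$ sending both generators to $y$. They are two extensions of $\phi=y$.
\end{enumerate}
\end{Example}

\begin{Example}
Theorem~\ref{thm:B}(1) needs its conditions on the fibers. For $X=\Spec k[z,z^{-1}]$, strict over $S$, the function $0$ has the extensions $t$ and $zt$. For $X=\Spec k[u]/(u^2)$, with the chart generated by $u$ and with $t=u^2$, it has the extensions $t$ and $(1+u)t$. In neither case is the ratio constant.
\end{Example}

Finally, no stratum with nontrivial log structure that meets $\Ass^{\log}(S)$ can be left out of Theorem~\ref{thm:A}(2).

\begin{Proposition}
Let $(S,M_S)$ be locally noetherian, and let $s\in\Ass^{\log}(S)$ with $r(s)>0$. Then there are an \'etale neighborhood $X$ of $s$, a log smooth $Y$ over $S$, and a morphism $\phi:X\to Y$ with two extensions which is admissible outside the inverse image of the stratum of $s$.
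\end{Proposition}

\begin{proof}
Choose $m\neq1$ in $M^{\gp}_{S,s}$ which is trivial at all proper generizations, and put
\[
J=\{a\in M_{S,s}\mid am^{\pm1}\in M_{S,s}\ \text{and}\ \alpha(am^{\pm1})=\alpha(a)\}.
\]
Write $m=c/c'$ with $c,c'\in M_{S,s}$. The functions $\alpha(cc'm^{\pm1})-\alpha(cc')$ are supported at the closed point. So $cc'b^N\in J$ for any non-unit $b\in M_{S,s}$ and $N\gg0$. At a generization with $r<r(s)$, we can choose $c$, $c'$ and $b$ to be invertible. Hence there are $a_1,\dots,a_l\in J$, with $l\geq1$, such that the common zeros of the $\alpha(a_i)$ lie in the stratum of $s$.

Spread these data out to an \'etale neighborhood $X$ with a chart $Q$ containing the $a_i$. Let $P\subseteq Q\oplus\ZZ$ be generated by $Q$ and the elements $(a_i,\pm1)$, and put $Y=X\times_{\Spec\ZZ[Q]}\Spec\ZZ[P]$. Since $P^{\gp}=Q^{\gp}\oplus\ZZ$, it is log smooth over $S$. The maps $(a,n)\mapsto a$ and $(a,n)\mapsto am^n$ give distinct log sections of $Y\to X$ with the same underlying morphism $\phi$. Where $\alpha(a_i)$ is invertible, so are both $(a_i,1)$ and $(a_i,-1)$. There $Y$ is strict over $S$, and $\phi$ is admissible.
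\end{proof}

\end{document}
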